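# Shrinkage of the Mott lobes at large filling in the untruncated pseudo one-dimensional Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lattice bosons held by a transverse harmonic trap of frequency $\omega$, keeping every level of the trap. Let $U$ be the on-site interaction in the lowest level. For any fixed repulsion we prove that the $n$-th Mott lobe has width at most $(1+o(1))U_n$ at zero hopping, where $U_n=U(\pi\hbar\omega/6nU)^{1/3}$. Equality holds along a set of fillings of density one. Along this set the rescaled free energy converges, uniformly in the lattice size, to that of a quantum rotor model. The single-level phase diagram is thus contracted by the same factor $U_n/U$ in chemical potential, hopping and temperature. The proof uses no mean-field approximation and does not assume a condensate.

## I. Introduction

The superfluid-Mott insulator transition of cold atoms is usually described by the Bose-Hubbard model with one orbital per site [1]. When each site extends in a transverse direction, the repulsion populates excited transverse levels, and this description has to be reexamined.

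Inoue, Kobayashi, Nakamura and Yamanaka [2] did so for a chain with a transverse harmonic trap, which they called the pseudo one-dimensional (P1D) Bose-Hubbard model. They kept three trap levels, treated the hopping in mean-field theory, and computed the first few lobes. They found that the lobes shrink in the $\mu$ and $J$ directions and that thermal number fluctuations grow with the filling. Multi-orbital calculations for other lattices also find smaller lobes [3].

At large filling no fixed truncation is adequate. The closest earlier work in this regime is that of van Oosten, van der Straten and Stoof [4], extended by Li, Yu, Dudarev and Niu [5]. They describe each site by a Gross-Pitaevskii wave function, differentiate its Thomas-Fermi energy twice, and insert the result into a single-band model. The expression $U_n$ below is their prediction. Their procedure assumes that a one-dimensional gas, which has strong phase fluctuations [6], gives and accepts atoms as one coherent mode.

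The existing rigorous results do not justify this procedure. Lieb, Seiringer and Yngvason [7] determined the leading energy of the trapped gas, which is of order $n^{5/3}$, whereas the lobe width is a second difference of order $n^{-1/3}$. Expansions of the energy needed to add one atom [8] concern the mean-field limit, in which the coupling decreases as $1/n$.

Our aim is to derive the shrinkage from the many-body Hamiltonian, with all levels and at fixed coupling. We bound the width of every high lobe and show that the constant is optimal. We prove that removing an atom leaves a site in its ground state with probability tending to one. We then identify the limiting free energy of the full lattice model at zero and finite temperature. To our knowledge, none of these statements has been proved before.

In Sec. II we define the model and analyze the zero hopping limit. Section III treats nonzero hopping and finite temperature. Section IV summarizes the results and their limitations.

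## II. Pseudo one-dimensional Bose-Hubbard model

We set $\hbar=m=\omega=k_{\rm B}=1$ and denote the transverse coordinate by $y$. The Hamiltonian is

$$
H=\sum_{i\in\Lambda}(h_i-\mu N_i)-J\sum_{\langle ij\rangle}\int dy\,\big(a^\dagger_{i,y}a_{j,y}+{\rm h.c.}\big),\tag{1}
$$

$$
h=\int dy\,\Big[\tfrac12a_y^\dagger(-\partial_y^2+y^2)a_y+\tfrac g2a_y^\dagger a_y^\dagger a_ya_y\Big].
$$

Expanding $a_y$ in oscillator levels gives the model of Ref. [2] without truncation, with $U=U_{0000}=g/\sqrt{2\pi}$. The lattice $\Lambda$ may be a chain, or any finite graph with at most $z$ neighbors per site.

We begin with $J=0$. Let $E_n$ and $\psi_n>0$ be the ground-state energy and normalized ground state of $h$ with $n$ atoms, and let $\rho$ be the density of $\psi_n$. Define

$$
\mu_n=E_{n+1}-E_n,\qquad \Delta_n=\mu_n-\mu_{n-1},\qquad \phi_n(y)=\langle\psi_{n-1},a_y\psi_n\rangle .
$$

We shall see that $E_n$ is convex. The $n$-th lobe therefore occupies $\mu_{n-1}<\mu<\mu_n$ and has width $\Delta_n$. The corresponding Thomas-Fermi quantities are

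$$
R=\Big(\frac{3gn}{2}\Big)^{1/3},\qquad \bar\mu=\frac{R^2}{2},\qquad \bar\rho(y)=\frac{(R^2-y^2)_+}{2g},\qquad U_n=\frac{g}{2R}=U\Big(\frac{\pi}{6nU}\Big)^{1/3}.
$$

Throughout, $g>0$ is fixed, $o(\cdot)$ refers to $n\to\infty$, and $C$ denotes constants independent of $n$.

**Theorem 1.**

(a) $0\le\Delta_n\le(1+o(1))U_n$.

(b) There is a set $\mathcal N\subset\mathbb N$ of density one along which $\Delta_{n+k}/U_n\to1$ for every fixed integer $k$.

(c) $\|\phi_n-\sqrt{\bar\rho}\|_2^2=o(n)$.

The proof has four parts. We first derive a pointwise structure of $\psi_n$ and then estimate the energy. Together these give coherence over fixed distances. A sum rule extends the coherence to the whole site and bounds $\Delta_n$.

### A. Structure of the ground state

A function $G$ on $\mathbb R^n$ is supermodular if $\partial_i\partial_jG\ge0$, as a distribution, for all $i\ne j$. Put $S(\mathbf y)=\sum_{i<j}|y_i-y_j|$.

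**Lemma 1.** One has $\psi_n=\exp(\frac g2S-\frac12|\mathbf y|^2+G)$, where $G$ is concave and supermodular on $\mathbb R^n$. Moreover, $\Delta_n\ge0$.

Huang and Zhu [9] obtained log-concavity in the ordered sector for the gas on a ring. Our proof uses the known relation between contact interactions and rank-dependent drifts [10].

*Proof.* Let $u=e^{-|\mathbf y|^2/2}$ and $F_t^{(n)}=u^{-1}e^{-t(h-n/2)}u$. Let $X_1,\dots,X_n$ be independent processes with $dX_j=-X_jdt+dB_j$, started at $\mathbf y$, and put $b=\frac g2\nabla S$. The Feynman-Kac and Tanaka formulas give

$$
F_t^{(n)}=\mathbb E\,e^{-g\sum_{i<j}\int_0^t\delta(X_i-X_j)ds}=e^{gS/2}\,\Gamma_t,\qquad
\Gamma_t=\mathbb E\,e^{\int_0^tb(X)\cdot dX-gS(X_t)/2}.
$$

Here $b_j=g\,({\rm rank\ of\ }y_j-\frac{n+1}2)$, with ties broken in any fixed way. Thus $|b|$ is constant and $b\cdot\mathbf y=gS/2$.

Replace the Itô integral by its Riemann sum with step $\epsilon$. The sums converge in probability. By convexity of $S$, the resulting exponent is at most $-gS(\mathbf y)/2$. Dominated convergence therefore gives $\Gamma_t=\lim_{\epsilon\to0}\mathcal T_\epsilon^{\,t/\epsilon}e^{-gS/2}$ pointwise, where

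$$
\mathcal T_\epsilon\Gamma(\mathbf y)=\mathbb E\big[e^{b(\mathbf y)\cdot(X_\epsilon-\mathbf y)}\Gamma(X_\epsilon)\big]
={\rm const}\cdot e^{-(1-r)gS(\mathbf y)/2}\,\tilde\Gamma\big(r\mathbf y+\sigma^2b(\mathbf y)\big).
$$

In this formula $r=e^{-\epsilon}$, $\sigma^2=(1-r^2)/2$, and $\tilde\Gamma$ is the convolution of $\Gamma$ with a Gaussian of variance $\sigma^2$.

Let $\mathcal C$ be the class of bounded, positive, symmetric functions whose logarithm is concave and supermodular. It contains $e^{-cS}$ for $c\ge0$ and is closed under products. It is closed under Gaussian convolution, because taking marginals preserves log-concavity [11] and log-supermodularity [12].

To see that $\mathcal T_\epsilon$ preserves $\mathcal C$, put $A=\ln\tilde\Gamma$ and consider $A(r\mathbf y+\sigma^2b(\mathbf y))$. This function is continuous and symmetric. Within each ordered sector $b$ is constant, so its Hessian there has the required signs.

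Now approach a wall $y_i=y_j$ from the side $y_j>y_i$. The $j$-th argument of $A$ then exceeds the $i$-th by $\sigma^2g$. Since $A$ is symmetric and concave, $(\partial_j-\partial_i)A\le0$ at that point. The wall therefore contributes

$$
-c\,(\mathbf e_i-\mathbf e_j)\otimes(\mathbf e_i-\mathbf e_j)\,\delta(y_i-y_j),\qquad c\ge0,
$$

to the distributional Hessian. This matrix is negative semidefinite and has nonnegative off-diagonal entries. Hence $\mathcal T_\epsilon$ preserves $\mathcal C$, and $\ln\Gamma_t$ is concave and supermodular.

As $t\to\infty$, $e^{t(E_n-n/2)}F_t^{(n)}$ converges to a positive multiple of $\psi_n/u$. The convergence is pointwise, since the heat kernel is dominated by the noninteracting one. This proves the first statement.

In the ordered sector $S$ is linear, so $\ln F_t^{(n+1)}$ is supermodular there. Let $W$ consist of $n-1$ ordered points, and take $x'<x<W<w<w'$. Then

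$$
F_t^{(n+1)}(x',W,w')\,F_t^{(n+1)}(x,W,w)\le F_t^{(n+1)}(x',W,w)\,F_t^{(n+1)}(x,W,w').
$$

As $x'\to-\infty$ and $w'\to\infty$, the distant atoms drop out of the Feynman-Kac formula, leaving

$$
F_t^{(n-1)}(W)\,F_t^{(n+1)}(x,W,w)\le F_t^{(n)}(W,w)\,F_t^{(n)}(x,W).
$$

Comparing exponential rates as $t\to\infty$ gives $E_{n-1}+E_{n+1}\ge2E_n$. ∎

**Lemma 2.** In the $n$-atom sector, the spectral gap of $h$ is at least $1$, and

$$
1\le\theta_n(\beta):={\rm Tr}_n\,e^{-\beta(h-E_n)}\le(1-e^{-\beta})^{-n}.
$$

*Proof.* We use the argument of Milman [13]. For symmetric $F$,

$$
\langle F\psi_n,(h-E_n)F\psi_n\rangle=\tfrac12\int|\nabla F|^2\psi_n^2 .\tag{2}
$$

Restrict the integral to the ordered sector. By Lemma 1, the probability measure $n!\,\psi_n^2\,d\mathbf y$ on this convex set has a log-concave density with respect to the Gaussian measure $\pi^{-n/2}e^{-|\mathbf y|^2}d\mathbf y$.

Caffarelli's theorem [14] states that such a measure is the image of the Gaussian under a 1-Lipschitz map. Composition with this map preserves $L^2$ norms and does not increase the form (2). By the min-max principle, the ordered eigenvalues of $h-E_n$ dominate those of the Gaussian form. The latter are $k_1+\dots+k_n$ with integers $k_j\ge0$. ∎

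### B. Energy of one site

Write $\Psi(x,x')=a_xa_{x'}\psi_n$. This is a positive function of the remaining $n-2$ coordinates $W$, and $\|\cdot\|$ denotes its $L^2(dW)$ norm. Define

$$
D=\ln\frac{\Psi(x,x')^2}{\Psi(x,x)\Psi(x',x')},\qquad
f(w|x)=\partial_w\ln\frac{\psi_n(x,w,W)}{\psi_{n-1}(w,W)} .
$$

For $x<w<x'$, Lemma 1 gives

$$
D=\int_x^{x'}\big[f(w|x)-f(w|x')\big]dw,\qquad f(w|x)-f(w|x')\le g .\tag{3}
$$

Indeed, the integrand equals $g+\partial_w[G(x,w,W)-G(x',w,W)]$, and the last term is nonpositive by supermodularity.

Let $\chi_\ell=\ell^{-1}1_{[-\ell/2,\ell/2]}$ and $v=\chi_\ell*\chi_\ell$, so that $v(r)=\ell^{-2}(\ell-|r|)_+$. Write $[\![A]\!]=\int dx\,dx'\,dW\,v(x-x')A$, and put

$$
M_0=\int dx\,\|\Psi(x,x)\|^2,\qquad M_\ell=[\![\Psi(x,x')^2]\!],\qquad
\mathcal H=[\![(\Psi(x,x')-\Psi(x,x))^2]\!].
$$

The interaction energy is $E_{\rm int}=gM_0/2$. The arithmetic-geometric mean inequality gives

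$$
\Psi(x,x)+\Psi(x',x')\ge2\Psi(x,x')e^{-D/2}\ge\Psi(x,x')(2-D_+).
$$

Expanding the square in $\mathcal H$ and symmetrizing in $x$ and $x'$, we obtain

$$
0\le\mathcal H\le M_0-M_\ell+[\![\Psi(x,x')^2D_+]\!].\tag{4}
$$

By Eq. (3), $D_+\le g\ell$ on the support of $v$. Also, $M_\ell+n/\ell$ is the expectation of $\int dy\,(\sum_j\chi_\ell(y-y_j))^2$. Hence

$$
M_0\ge(1-g\ell)M_\ell,\qquad M_\ell\ge\|\chi_\ell*\rho\|_2^2-n/\ell .\tag{5}
$$

**Lemma 3.** Let $\bar M=\int\bar\rho^2=4n\bar\mu/5g$, and let $\tilde\rho=\chi_{\ell_n}*\rho$ with $\ell_n=n^{-1/3}$. Then

$$
\mu_n=(1+o(1))\bar\mu,\qquad M_0=(1+o(1))\bar M,\qquad \|\tilde\rho-\bar\rho\|_1=o(n).
$$

For fixed $\ell$, one has $M_\ell\ge(1-o(1))\bar M$. Finally,

$$
\mathcal F:=\int dx\,dw\,\|\Psi(x,w)f(w|x)\|^2=o(\bar M).
$$

The leading energy and density are known [7]. We rederive them to obtain the last two estimates.

*Proof.* Product trial states with smooth profiles on the scale $R$ give $E_n\le(\frac35+o(1))n\bar\mu$. Conversely, Eq. (5) with $\ell=\ell_n$ gives

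$$
E_n\ge E_{\rm kin}+\int\big(\tfrac12y^2\tilde\rho+\tfrac g2\tilde\rho^2\big)-Cn^{4/3}.
$$

Since $\int\tilde\rho=n$, the integral equals

$$
\tfrac35n\bar\mu+\tfrac g2\|\tilde\rho-\bar\rho\|_2^2+\tfrac12\int(y^2-R^2)_+\,\tilde\rho .
$$

Thus $E_n\sim\frac35n\bar\mu$, while $E_{\rm kin}$ and the last two terms above are $o(n\bar\mu)$.

The Schwarz inequality on $[-R,R]$ and equality of the total masses give $\|\tilde\rho-\bar\rho\|_1=o(n)$. It follows that the trap energy is $E_{\rm trap}\sim\frac15n\bar\mu$. Consequently $E_{\rm int}\sim\frac25n\bar\mu$, which is the claim for $M_0$.

Convexity bounds $\mu_n$ between difference quotients of $E$ over $[(1-\delta)n,n]$ and $[n,(1+\delta)n]$. Letting $n\to\infty$ and then $\delta\to0$ gives $\mu_n\sim\bar\mu$. The bound on $M_\ell$ follows from Eq. (5), because

$$
\|\chi_\ell*\rho\|_2\ge\|\chi_\ell*\tilde\rho\|_2=(1+o(1))\|\bar\rho\|_2 .
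$$

Finally, Eq. (2) for $n-1$ atoms gives

$$
\tfrac12\mathcal F=\int dx\,\langle a_x\psi_n,(h-E_{n-1})a_x\psi_n\rangle
=n\mu_{n-1}-E_{\rm kin}-E_{\rm trap}-2E_{\rm int}=o(n\bar\mu).\quad∎
$$

### C. Coherence over fixed distances

The bound $D\le g|x-x'|$ alone does not show that $D$ is small at a fixed distance. The key step is to bound $D$ by $\mathcal F$ and by a small multiple of $\mathcal H$ itself.

**Lemma 4.** Uniformly for $r$ in bounded sets,

$$
\int dx\,\|(a_{x+r}-a_x)\psi_n\|^2=o(n).
$$

In addition, $\|\rho-\bar\rho\|_1=o(n)$.

*Proof.* Fix $\ell=1/(48g)$. We split the integral in Eq. (3) into two parts, for each $W$.

Where both $\Psi(x,w)$ and $\Psi(x',w)$ are at least $\frac12\Psi(x,x')$, we use

$$
\Psi(x,x')^2\,|f(w|x)-f(w|x')|\le2\Psi(x,x')\big[\Psi(x,w)|f(w|x)|+\Psi(x',w)|f(w|x')|\big].
$$

At all other $w$, we bound the integrand by $g$ and use

$$
\Psi(x,x')^2\le4(\Psi(x,x')-\Psi(x,w))^2+4(\Psi(x,x')-\Psi(x',w))^2 .
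$$

Integrate these bounds, applying the Schwarz inequality to the first part. By symmetry in $x$ and $x'$,

$$
[\![\Psi(x,x')^2D_+]\!]\le4\sqrt{\ell M_\ell\mathcal F}+8g\,\Big[\!\Big[\int dw\,(\Psi(x,x')-\Psi(x,w))^2\Big]\!\Big],
$$

where $w$ runs between $x$ and $x'$. The last square is at most

$$
2(\Psi(x,x')-\Psi(x,x))^2+2(\Psi(x,w)-\Psi(x,x))^2 .
$$

The first term contributes at most $2\ell\mathcal H$. The second contributes at most $\ell\mathcal H$, because $\int_{|r|}^\infty v\le\frac\ell2v(r)$. Since $24g\ell=\frac12$, Eq. (4) becomes

$$
\mathcal H\le M_0-M_\ell+4\sqrt{\ell M_\ell\mathcal F}+\tfrac12\mathcal H .
$$

Lemma 3 and Eq. (5) now give $\mathcal H=o(\bar M)=o(n^2/R)$.

We next pass from pairs to single atoms. Let $I=[t,t+\ell/2]$, let $N_I$ count the atoms in $I$, and put $\Xi=(a_x-a_{x'})\psi_n$. Then

$$
\langle\Xi,N_I\Xi\rangle=\int_Idw\,\|\Psi(w,x)-\Psi(w,x')\|^2 .
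$$

Insert $\Psi(w,w)$ in this difference, and note that $v\ge1/(2\ell)$ at distances up to $\ell/2$. This gives

$$
\int dt\int_{I^2}dx\,dx'\,\langle\Xi,N_I\Xi\rangle\le C\mathcal H .
$$

Fix $\delta>0$, put $\nu=\delta n/R$, and let $\Pi$ project onto $N_I<\nu$. We have

$$
\|\Xi\|^2\le\nu^{-1}\langle\Xi,N_I\Xi\rangle+2\|\Pi a_x\psi_n\|^2+2\|\Pi a_{x'}\psi_n\|^2,
$$

$$
\int_Idx\,\|\Pi a_x\psi_n\|^2=\big\langle N_I\,1_{N_I<\nu+1}\big\rangle\le\min\{\nu+1,\langle N_I\rangle\}.
$$

Use $\nu+1$ for $|t|\le2R$. The remaining $t$ contribute $o(n)$ by Lemma 3. Therefore

$$
\int dt\int_{I^2}dx\,dx'\,\|\Xi\|^2\le C\delta n+o(n),
$$

and the left side is $o(n)$, since $\delta$ is arbitrary.

Let $\hat n(p)$ be the momentum distribution, with total mass $n$. The left side above is a constant times

$$
\int dp\,\Big[1-\frac{\sin^2(p\ell/4)}{(p\ell/4)^2}\Big]\hat n(p).
$$

Hence $\hat n/n$ converges weakly to a point mass at $p=0$. This proves the first claim, whose left side is $2\int(1-\cos pr)\,\hat n(p)\,dp$.

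Since $\sqrt{\rho(x)}=\|a_x\psi_n\|$, the first claim implies $\|\rho(\cdot+r)-\rho\|_1=o(n)$ uniformly for $|r|\le1$. Thus $\|\rho-\tilde\rho\|_1=o(n)$, and Lemma 3 gives the second claim. ∎

### D. Width of the lobes

*Proof of Theorem 1.* For real $\varphi\in C_c^\infty$, put $a=\int\varphi\,a_y\,dy$. We use the standard double-commutator sum rule for $\langle[a,[h-\mu_{n-1}N,a^\dagger]]\rangle$:

$$
\begin{aligned}
&\langle a^\dagger\psi_n,(h-E_n-\mu_{n-1})a^\dagger\psi_n\rangle+\langle a\psi_n,(h-E_{n-1})a\psi_n\rangle\\
&\qquad=\int\Big[\tfrac12\varphi'^2+\big(\tfrac12y^2+2g\rho-\mu_{n-1}\big)\varphi^2\Big].
\end{aligned}
$$

The first term is at least $\Delta_n\|a^\dagger\psi_n\|^2\ge\Delta_n\|a\psi_n\|^2$. By Lemma 2, the second is at least $\|Qa\psi_n\|^2$, where $Q=1-|\psi_{n-1}\rangle\langle\psi_{n-1}|$. Hence

$$
\Delta_n\|a\psi_n\|^2+\|Qa\psi_n\|^2\le\int\Big[\tfrac12\varphi'^2+\big(\tfrac12y^2+2g\rho-\mu_{n-1}\big)\varphi^2\Big].\tag{6}
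$$

*Part (c).* Take $\varphi(y)=L^{-1}\eta((y-t)/L)$, with a fixed bump $\eta\ge0$ of integral one and a fixed $L\ge1$. Integrate Eq. (6) over $|t|\le2R$. Since $\mu_{n-1}>0$ and $R^3=3gn/2$, the right side is at most $Cn/L$ for large $n$, with $C$ independent of $L$.

By Lemma 4, replacing $a\psi_n$ by $a_t\psi_n$ produces an error $o(n)$ in squared norm. The region $|t|>2R$ also contributes $o(n)$. Letting $n\to\infty$ and then $L\to\infty$, we find

$$
\int(\rho-\phi_n^2)=\int dt\,\|Qa_t\psi_n\|^2=o(n).
$$

As $0\le\phi_n\le\sqrt\rho$, Lemma 4 gives $\|\phi_n^2-\bar\rho\|_1=o(n)$, which implies (c).

*Part (a).* Take $\varphi(y)=\zeta(y/R)/\sqrt{\bar\rho(y)}$, with a fixed nonzero $0\le\zeta\in C_c^\infty(-1,1)$. Then $\varphi^2\le CR/n$. Part (c) gives

$$
\|a\psi_n\|\ge\int\varphi\,\phi_n=R\int\zeta+o(R).
$$

On the support of $\varphi$ we have $\frac12y^2+2g\bar\rho-\bar\mu=g\bar\rho$. By Lemmas 3 and 4, the right side of Eq. (6) is therefore $gR\int\zeta^2+o(R)$. Thus

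$$
\limsup_{n\to\infty}\frac{\Delta_n}{U_n}\le\frac{2\int\zeta^2}{(\int\zeta)^2}.
$$

Letting $\zeta$ approach $1$ on $(-1,1)$ proves (a).

*Part (b).* The two sums $\sum_{m\le n}\Delta_m=\mu_n-\mu_0$ and $\sum_{m\le n}U_m$ are both asymptotic to $\frac32nU_n=\bar\mu$. Together with (a), this gives

$$
\sum_{m\le n}|U_m-\Delta_m|=o(nU_n).
$$

Since $U_m\ge U_n$ for $m\le n$, the bounded sequence $c_m=|1-\Delta_m/U_m|$ has Cesàro mean zero. So does $\sum_k2^{-|k|}c_{m+k}$, where $c_m=0$ for $m\le0$. A nonnegative sequence with Cesàro mean zero tends to zero along a set of density one. Since $U_{n+k}/U_n\to1$, this proves (b). ∎

## III. Mean-field approximation and exact results

We now include hopping and temperature. We first treat the mean-field lobes and the on-site fluctuations studied in Ref. [2], for all large fillings. We then remove the mean-field approximation.

### A. Results at zero temperature

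On a lattice of coordination number $z$, mean-field theory minimizes

$$
\mathcal E(\Phi)=\langle h-\mu N\rangle_\Phi-zJ\int dy\,|\langle a_y\rangle_\Phi|^2
$$

over normalized states $\Phi$ of one site. For $\mu_{n-1}<\mu<\mu_n$, let $J_n(\mu)$ be the largest $J$ for which $\psi_n$ is a global minimizer. Put $\epsilon_+=\mu_n-\mu$ and $\epsilon_-=\mu-\mu_{n-1}$.

**Theorem 2.** Uniformly in $\mu$,

$$
zJ_n(\mu)=(1+o(1))\,\frac{\epsilon_+\epsilon_-}{n\Delta_n}.
$$

The tip of the lobe therefore lies at $J\le(1+o(1))U_n/(4zn)$, with asymptotic equality along $\mathcal N$.

*Proof.* Let $c_m$ be the norm of the $m$-atom component of $\Phi$, and put $X_\pm=\sum_m(\pm(m-n))_+\,c_m^2$. Convexity of $E_m$ gives

$$
\langle h-\mu N\rangle_\Phi-(E_n-\mu n)\ge\epsilon_+X_++\epsilon_-X_- .
$$

For $m>n$ we have $m\le(n+1)(m-n)$. The Schwarz inequality then gives

$$
\|\langle a_y\rangle_\Phi\|_2\le\sum_m\sqrt m\,c_mc_{m-1}\le\sqrt{(n+1)X_+}+\sqrt{nX_-}.
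$$

A second application shows that $\psi_n$ is a minimizer whenever $zJ\,[(n+1)/\epsilon_++n/\epsilon_-]\le1$.

Conversely, take $\Phi\propto\psi_n+t(\psi_{n+1}/\epsilon_++\psi_{n-1}/\epsilon_-)$ with $t$ small. The coefficient of $t^2$ in $\mathcal E$ is

$$
\epsilon_+^{-1}+\epsilon_-^{-1}-zJ\,\big\|\phi_{n+1}/\epsilon_++\phi_n/\epsilon_-\big\|_2^2 .
$$

By Theorem 1(c), the squared norm is $(1+o(1))\,n\,(\epsilon_+^{-1}+\epsilon_-^{-1})^2$. The two bounds on $J_n(\mu)$ agree asymptotically. ∎

Along $\mathcal N$ the tips thus decrease as $n^{-4/3}$, compared with $n^{-1}$ in the single-level model.

### B. Results at finite temperature

Consider first $J=0$ and $T=\tau U_n$, with $\tau>0$ fixed. The same on-site distribution describes the normal phase of mean-field theory. Let $p_m\propto\theta_m(1/T)\,e^{-(E_m-\mu m)/T}$ be the probability of finding $m$ atoms on a site.

Since $1/T$ grows as $n^{1/3}$, Lemma 2 gives $\theta_n\to1$. For fixed $k\ge1$, Theorem 1(a) gives

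$$
E_{n+k}+E_{n-k}-2E_n=\sum_{|j|<k}(k-|j|)\Delta_{n+j}\le(1+o(1))k^2U_n .
$$

Hence $(p_{n+k}+p_{n-k})/p_n\ge(2-o(1))e^{-k^2/2\tau}$, whatever the value of $\mu$. Summing over $k$, we obtain

$$
\limsup_{n\to\infty}\ \sup_\mu\ p_n\le\Big(\sum_{k\in\mathbb Z}e^{-k^2/2\tau}\Big)^{-1}<1 .\tag{7}
$$

Every high plateau therefore carries a nonvanishing density of defects at temperatures of order $n^{-1/3}$. In the single-level model, the defect density at the same temperature and at the center of the lobe is about $2e^{-U/2T}$, which is exponentially small in $n^{1/3}$.

We now turn to the full Hamiltonian (1). Fix $s\in\mathbb R$, $\lambda\ge0$ and $\tau\ge0$, and set

$$
\mu=\tfrac12(\mu_{n-1}+\mu_n)+sU_n,\qquad J=\lambda U_n/n,\qquad T=\tau U_n .\tag{8}
$$

Define the rescaled free energy per site

$$
\Omega_n=\frac{-T\ln{\rm Tr}\,e^{-H/T}-|\Lambda|(E_n-\mu n)}{|\Lambda|\,U_n}.
$$

Let $\Omega_{\rm rot}$ be the free energy per site, at temperature $\tau$, of

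$$
H_{\rm rot}=\sum_i\big(\tfrac12k_i^2-sk_i\big)-2\lambda\sum_{\langle ij\rangle}\cos(\vartheta_i-\vartheta_j),\qquad k_i=-{\rm i}\,\partial_{\vartheta_i}\in\mathbb Z .
$$

At $\tau=0$, free energies are understood as ground-state energies.

**Theorem 3.** As $n\to\infty$ in $\mathcal N$, one has $\Omega_n-\Omega_{\rm rot}\to0$, uniformly over all finite graphs with at most $z$ neighbors per site.

*Proof.* On one site put $k=N-n$ and $K=U_n^{-1}(h-E_n-\mu k)$. Let $e_k$ be the eigenvalue of $K$ on $\psi_{n+k}$. Theorem 1(b) gives $e_k\to\frac12k^2-sk$ for each $k$.

Fix an integer $k_0>4|s|$. By convexity, for large $n$,

$$
e_k\ge k_0|k|/4\qquad{\rm for\ all\ }|k|\ge k_0 .\tag{9}
$$

Let $P$ project onto the states $\psi_{n+k}$ with $|k|\le k_0$, and now let $Q=1-P$. Denote by $\Omega_n^P$ the rescaled free energy of $H$ compressed to the range of $\prod_iP_i$. The min-max principle gives $\Omega_n\le\Omega_n^P$.

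For a lower bound, let $B_{ij}$ be the hopping term of one bond divided by $U_n$. It satisfies $\pm B_{ij}\le A_{ij}:=\lambda(N_i+N_j)/n$. With $P_{ij}=P_iP_j$ and any $\delta>0$, the Schwarz inequality gives

$$
B_{ij}\ge P_{ij}B_{ij}P_{ij}-\delta A_{ij}P_{ij}-(1+\delta^{-1})A_{ij}(1-P_{ij}).
$$

For large $n$,

$$
A_{ij}P_{ij}\le3\lambda,\qquad A_{ij}(1-P_{ij})\le\lambda(3+|k_i|)Q_i+\lambda(3+|k_j|)Q_j .
$$

On the range of $Q$, either Eq. (9) applies, or $|k|\le k_0$ and Lemma 2 gives $K\ge e_k+1/U_n$. Choose $k_0$ large in terms of $\delta$, and then $n$ large. The $Q$ terms are then absorbed by half of $K$:

$$
\sum_iK_i+\sum_{\langle ij\rangle}B_{ij}\ge\sum_iK_iP_i+\sum_{\langle ij\rangle}P_{ij}B_{ij}P_{ij}+\tfrac12\sum_iK_iQ_i-2z\lambda\delta|\Lambda| .
$$

The right side commutes with every $P_i$. Consider a block in which a given set of sites lies in the range of $Q$. Those sites decouple. The others carry the compressed Hamiltonian with that set removed.

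The partition function of this smaller system is at most that of the full compressed system. Indeed, its Hamiltonian is the further compression obtained by placing $\psi_n$ on every removed site. Summing over blocks gives

$$
\Omega_n\ge\Omega_n^P-2z\lambda\delta-\tau\ln\big(1+{\rm Tr}\,Qe^{-K/2\tau}\big).\tag{10}
$$

At $\tau=0$ the last term is absent, since $KQ\ge0$.

For $\tau>0$, Lemma 2 gives $\theta_m(1/2T)\le e^{m\alpha_n}$, where $\alpha_n=-\ln(1-e^{-1/2T})$ satisfies $n\alpha_n\to0$. The excited states with $|k|\le k_0$ therefore contribute $o(1)$ to the trace. By Eq. (9),

$$
\limsup_{n\in\mathcal N}\ {\rm Tr}\,Qe^{-K/2\tau}\le\sum_{|k|>k_0}e^{-k_0|k|/8\tau},
$$

which tends to zero as $k_0\to\infty$.

The nonzero matrix elements of $P_{ij}B_{ij}P_{ij}$ are $-\lambda\langle\phi_m,\phi_{m'}\rangle/n$, with $m-n$ and $m'-n$ bounded. They tend to $-\lambda$ by Theorem 1(c). Each compressed site and bond term thus converges in norm to the corresponding term of $H_{\rm rot}$ truncated to $|k_i|\le k_0$. The compressed free energies converge uniformly in $\Lambda$.

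The argument leading to Eq. (10) also applies to $H_{\rm rot}$, with $A_{ij}=2\lambda$, and removes its truncation. Taking $n\to\infty$, then $k_0\to\infty$, and finally $\delta\to0$ completes the proof. ∎

Because the convergence is uniform, the theorem also holds in the thermodynamic limit. The free energies are concave in $s$, and $-\partial_s\Omega_n$ is the mean filling minus $n$. The excess filling therefore converges to that of the rotor model wherever $\Omega_{\rm rot}$ is differentiable in $s$.

At $T=0$, the filling is $n+o(1)$ inside the central rotor lobe and stays bounded away from $n$ outside its closure. The same proof applies to the single-level model, with $U$ in place of $U_n$ in Eq. (8). The two models thus have the same limiting equation of state, on energy scales that differ by the factor $U_n/U$.

## IV. Summary and discussion

We have analyzed the P1D Bose-Hubbard model with all transverse levels and at arbitrary fixed repulsion. The three effects found numerically in Ref. [2] are governed at large filling by the single factor

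$$
\frac{U_n}{U}=\Big(\frac{\pi\hbar\omega}{6nU}\Big)^{1/3}.
$$

For every large filling, the lobe width, the mean-field critical hopping and the temperature at which defects appear are reduced by at least this factor, to leading order. For a set of fillings of density one the factor is exact, and it describes the free energy without a mean-field approximation. This establishes, in the regime (8), the effective description proposed in Refs. [4,5].

Reference [2] observed that no single adjusted interaction reproduces the deformed phase diagram. That remains true across different lobes, since $U_n$ depends on $n$. Near one high lobe with $n\in\mathcal N$, however, a single adjusted interaction becomes exact.

The results have three limitations. They are asymptotic in $n$, and we give no error estimate for the first few lobes. We prove the matching lower bound on $\Delta_n$, and hence Theorem 3, only along $\mathcal N$, although we expect both to hold for all large $n$. Finally, convergence of the free energy determines the limiting plateaus, but does not by itself prove an excitation gap or superfluid order at finite $n$.
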